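# On the Robust Game of Control and Stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Dynkin game over a set $\mathcal P$ of mutually singular probabilities in which the conservative player also controls the drift and the volatility of a state process and has private information. We prove that what she can guarantee with randomized feedback strategies equals the infimum of the values of classical single-prior problems, each prior being a finite mixture of models and opposing stopping times. The set $\mathcal P$ is stable under conditioning and pasting, but need not be compact or convex. The data are only Borel in the uncertain path, the state equation may be degenerate, and no concavity is assumed.

The main difficulty is to construct one volatility control that works under all models at once. We obtain it by smoothing the conjugate of a value function and reading the feedback from pathwise quadratic covariations.

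**Keywords:** robust Dynkin game, robust stochastic control, volatility uncertainty, minimax theorem, dynamic programming principle, randomized feedback, asymmetric information.

## 1 Introduction

We consider a game between a conservative Player 1 and two adversaries. Nature selects the law $P$ of a publicly observed path $\omega$ from a non-dominated set $\mathcal P$, and Player 2 selects a stopping time $\gamma$. Player 1 selects a stopping time $\tau$ and a control $u$ for the state
$$dX_t=b(t,\omega,X_t,u_t)\,dt+\sigma(t,\omega,X_t,u_t)\,dB_t+\varrho(t,\omega,X_t,u_t)\,dW_t,\qquad X_0=x_0. \tag{1.1}$$
Here $B$ is a block of coordinates of $\omega$, and $W$ is a Brownian motion that only she observes. She receives
$$R(u,\tau,\gamma):=\mathbf 1_{\{\tau\le\gamma,\ \tau<T\}}L_\tau(\omega,X_\tau)+\mathbf 1_{\{\gamma<\tau\}}U_\gamma(\omega,X_\gamma)+\mathbf 1_{\{\tau=\gamma=T\}}G(\omega,X_T). \tag{1.2}$$

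When there is no state to control and the payoffs are uniformly continuous in $\omega$, Bayraktar and Yao [3] showed that her robust value is the worst of the classical values. We ask whether this principle extends from stopping to general stochastic control. That includes hedging and investment, where the control multiplies the uncertain noise.

Theorem 4.1 shows that it does:
$$\sup_{(u,\tau)\in\mathcal S}\ \inf_{P,\gamma}\ \mathbb E_P[R(u,\tau,\gamma)]=\inf_{(\lambda_i,P_i,\gamma_i)}\ \sup_{(u,\tau)\in\mathcal A}\ \sum_i\lambda_i\,\mathbb E_{P_i}[R(u,\tau,\gamma_i)]. \tag{1.3}$$
On the left, $\mathcal S$ consists of randomized feedback strategies with a finite-dimensional memory. On the right, the infimum runs over finite mixtures, and $\mathcal A$ contains all adapted controls and stopping times. Neither the randomization nor the mixtures can be dropped (Example 5.3).

The usual minimax theorems do not apply. The set $\mathcal P$ need not be compact, and the expected payoff need not be semicontinuous in $P$. Without a dominating measure, the controls have no useful weak compactness either. Moreover, there is no analogue of the hitting time that solves the stopping problem. A good control may oscillate at a speed that depends on the unknown $P$, and the volatility of the value process enters its choice.

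We first treat linear dynamics and concave payoffs. A dynamic programming scheme produces a value function $V$ that is a subsolution under every $P$ (Proposition 3.1). Nature can hold Player 1 to this value within a dominated subfamily (Proposition 3.2). Mollifying $V$ need not preserve the subsolution property, but mollifying its conjugate preserves it up to a small error (Proposition 3.3). The conjugate is also a submartingale, up to a linear term, under every $P$. Its covariation with $B$ therefore gives a Hamiltonian that does not depend on $P$, and hence a single nearly optimal feedback (Proposition 3.4).

For the general game, we relax the conditional law of the state to a finite-dimensional linear system and solve the resulting concave game. We then realize its solution by private randomization (Proposition 4.1). Neither medial limits nor the continuum hypothesis are used.

The result has three limitations. The adversaries do not observe Player 1's control or state. The coefficients are bounded, and the drift of $B$ must have the structure (P4) below. Finally, we construct $\varepsilon$-optimal strategies, and do not claim an optimal triplet as in [3].

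**Relevant Literature.** Stopping against a non-dominated Nature was solved under continuity assumptions in [19, 2, 3]. Perninge treats impulse control in [20] and degenerate controller-and-stopper games in [21]. Our assumptions (P1)–(P3) follow Nutz and van Handel [18]. Dynkin games with asymmetric information under one prior are studied in [8, 5].

For control under $G$-expectation, see the dynamic programming principle in [9]. Possamaï, Touzi and Zhang [22] obtain a value through second-order BSDEs when only one player controls the volatility; in (1.1), both Player 1 and Nature do. Sîrbu [24] raises the question of what randomized feedback can add in robust control. The closest minimax results are the utility dualities of Denis and Kervarec [6] and of Bartl, Kupper and Neufeld [1]. They concern concave utilities and rely on weak compactness of the priors. To our knowledge, (1.3) is new even without Player 2.

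Several ingredients come from earlier work. Extracting feedback from a regularized value function goes back to Krasovskii and Subbotin [11]. Our regularization is related to Krylov's mollification argument [12] and to the smoothing of convex bodies through their support functions [23]. Hedging strategies were read from pathwise brackets in [15]. The last step uses the linear formulation of control [7], the smoothing familiar from superposition principles [14], and the energy estimate for degenerate stochastic PDEs [13].

Section 2 sets up the game, Section 3 treats the concave case, and Section 4 states the main result. Examples are in Section 5 and proofs in Section 6. The Appendix contains a lemma on covariations.

### 1.1 Notation and Preliminaries

Fix $T>0$ and integers $d,d'\ge0$. Let $\Omega$ be the space of continuous paths $[0,T]\to\mathbb R^{d+d'}$ starting at $0$, with raw filtration $\mathbf F=\{\mathcal F_t\}$. Let $B$ be the first $d$ coordinates, and let $\mathcal T$ be the set of $[0,T]$-valued $\mathbf F$-stopping times.

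A function of $(t,\omega,\dots)$ is *nonanticipative* if it depends on $\omega$ only through $\omega_{\cdot\wedge t}$. We often suppress $\omega$. We write $P_{t,\omega}$ for the regular conditional law of $P$ given $\mathcal F_t$. Set $\mathbb D_k:=\{iT2^{-k}:0\le i\le 2^k\}$ and $\mathbb D:=\bigcup_k\mathbb D_k$.

A second canonical space, with law $\mathbb Q$, carries a Brownian motion $W$ and an independent uniform variable $\vartheta$. On the product space, $\mathbf G$ is the filtration generated by $\omega$, $W$ and $\vartheta$. The symbol $\mathbb E_P$ denotes expectation under $P\otimes\mathbb Q$.

We use two published facts.

* Lower semianalytic functions are stable under sums, countable suprema and infima, integration against Borel kernels, and infima over the sections of an analytic set. Finite infima of the last kind have universally measurable $\varepsilon$-optimal selectors [4, Lemma 7.30, Propositions 7.47, 7.48, 7.50].
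* The bracket at time $t$ of two càdlàg semimartingales is almost surely a fixed Borel function of their paths on $[0,t]$, whatever the probability [10].

## 2 Stability under Pasting and the Game

**Standing assumptions on the probability class.** For each $(t,\omega)$, let $\mathcal P(t,\omega)$ be a nonempty set of laws on $\Omega$. It depends only on $\omega_{\cdot\wedge t}$, and its members are carried by the paths that agree with $\omega$ on $[0,t]$. Put $\mathcal P:=\mathcal P(0,\omega)$. For $t\le s$ and $P\in\mathcal P(t,\omega)$ we assume:

**(P1)** The graph of $\mathcal P(t,\cdot)$ is analytic. Under $P$, the process $B$ is a semimartingale on $[t,T]$. Its drift and quadratic variation have Lebesgue densities bounded by a fixed constant.

**(P2)** $P_{s,\omega'}\in\mathcal P(s,\omega')$ for $P$-a.e. $\omega'$.

**(P3)** If $\nu$ is an $\mathcal F_s$-measurable kernel with $\nu(\omega')\in\mathcal P(s,\omega')$ for $P$-a.e. $\omega'$, then $\int\nu(\omega')P(d\omega')\in\mathcal P(t,\omega)$.

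By [10], there is a bounded, Borel, nonanticipative, positive semidefinite process $a$ with $d\langle B\rangle=a\,dt$ under every $P\in\mathcal P$. Our last condition concerns the drift of $B$.

**(P4)** There are a vector $\alpha_t(\omega)\in\mathbb R^d$ and a nonempty compact convex set $\Theta_t(\omega)\subset\mathbb R^d$, both Borel, nonanticipative and uniformly bounded, with the following property. Under each $P\in\mathcal P$,
$$dB=(\alpha+a\theta^P)\,dt+dM,$$
where $M$ is a martingale and $\theta^P$ is a predictable selection of $\Theta$. For every predictable selection $\theta$ of $\Theta$, the measure $P^\theta$ with $P$-density $\mathcal E\big(\int(\theta-\theta^P)\cdot dM\big)_T$ belongs to $\mathcal P$.

With $\Theta=\{0\}$, condition (P4) says only that the drift is a function of the observed past, including its volatility. This covers all families of martingale laws. The remaining $d'$ coordinates need not be semimartingales.

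By (P1), integrals of bounded processes against $(dt,dB,dW)$ have increments of order $\sqrt h$ over intervals of length $h$, in every $L^q$ and uniformly in $P$. We use this without further comment.

**Standing assumptions on the data.** Let $\mathbb U$ be a compact metric space. All data are bounded, Borel and nonanticipative.

**(A1)** The coefficients $b,\sigma,\varrho$ are Lipschitz in $x\in\mathbb R^n$ and uniformly continuous in $u\in\mathbb U$, uniformly in the other variables.

**(A2)** The payoffs $L,U,G$ are uniformly continuous in $x$, uniformly in the other variables. They satisfy $L\le U$ and $L_T\le G\le U_T$, and
$$\lim_{\delta\to0}\ \sup_{P\in\mathcal P}\mathbb E_P\Big[\sup_{|t-s|\le\delta,\ x}\big(|L_t(x)-L_s(x)|+|U_t(x)-U_s(x)|\big)\Big]=0.$$

A running reward can be included as a coordinate of $X$.

**Strategies.** Let $\mathcal A$ be the set of pairs $(u,\tau)$, where $u$ is a $\mathbb U$-valued $\mathbf G$-predictable process and $\tau\le T$ is a $\mathbf G$-stopping time.

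A *feedback strategy* has a grid $0=r_0<\dots<r_I=T$ and a finite-dimensional memory
$$d\mathsf M=m^0dt+m^1dB+m^2dW$$
with deterministic initial value and bounded coefficients. For $t\in(r_i,r_{i+1}]$, the control $u_t$ and the coefficients $m^0_t,m^1_t,m^2_t$ are fixed universally measurable functions of
$$(t,\ \omega_{\cdot\wedge t},\ \vartheta,\ \mathsf M_{r_0},\dots,\mathsf M_{r_i}).$$
Player 1 stops at a grid point, and her decision at $r_i$ is such a function with $t=r_i$. Let $\mathcal S$ be the set of these strategies.

The rules do not involve $P$. Player 1 reads the memory as she would read the balance of a trading account, so the aggregated stochastic integral of [17] is not needed.

Let $\underline{\mathcal V}$ and $\overline{\mathcal V}$ denote the left and right sides of (1.3). There $P,P_i\in\mathcal P$ and $\gamma,\gamma_i\in\mathcal T$, and the finitely many weights $\lambda_i>0$ sum to one.

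Under $\sum_i\lambda_iP_i$, the process $B$ is a semimartingale, and integrals computed under this measure are valid under each $P_i$. A feedback strategy therefore agrees, under all the $P_i$, with a single element of $\mathcal A$. Hence
$$\underline{\mathcal V}\le\overline{\mathcal V}. \tag{2.1}$$

## 3 The Dynamic Programming Principle for Concave Games

In this section Player 1 neither stops nor has private information. Her controls $v$ are $\mathbf F$-predictable, with values in a compact convex subset $A$ of a Euclidean space. The state is
$$X^{t,x,v}_s=x+\int_t^s\beta_r[v_r]\,dr+\int_t^s\varsigma_r[v_r]\,dB_r,$$
where $\beta$ and $\varsigma$ are bounded and affine in $v$.

Player 2 stops in a finite set $S\subset\mathbb D$ containing $T$. With $X=X^{0,x_0,v}$, the payoff is
$$J(v,\gamma):=\int_0^\gamma f_r(X_r,v_r)\,dr+g_\gamma(X_\gamma).$$
All data are Borel and nonanticipative. The function $f$ is concave and $\kappa$-Lipschitz in $(x,v)$, and $g$ is concave and $\kappa$-Lipschitz in $x$. Both are bounded by $\kappa$ at $x=0$. Put $\kappa_1:=\kappa(1+T)$, and $g_t:=+\infty$ for $t\notin S$. Constants $C$ depend only on the data, and subscripts indicate further dependence.

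For $P\in\mathcal P(t,\omega)$ and a function $\phi(\omega',x)$, set
$$\mathbf T^P_{t,s}\phi(x):=\sup_v\mathbb E_P\Big[\int_t^sf_r(X_r^{t,x,v},v_r)\,dr+\phi(\cdot,X_s^{t,x,v})\Big].$$
Define $V^k_T:=g_T$. For consecutive points $t<s$ of $\mathbb D_k$, define
$$\widehat V^k_t(\omega,x):=\inf_{P\in\mathcal P(t,\omega)}\mathbf T^P_{t,s}V^k_s(x),\qquad V^k_t:=\widehat V^k_t\wedge g_t.$$

**Proposition 3.1.** *The functions $V^k_t$ are lower semianalytic and nonanticipative. They are concave and $\kappa_1$-Lipschitz in $x$, with $|V^k_t(\omega,0)|\le C$. For $t\in\mathbb D$, they decrease to a function $V_t\le g_t$ with the same properties, and*
$$V_t(\omega,x)\le\mathbf T^P_{t,s}V_s(x)\qquad\text{for all }t<s\text{ in }\mathbb D\text{ and }P\in\mathcal P(t,\omega). \tag{3.1}$$

**Proposition 3.2.** *For every $\varepsilon>0$, there is a finite mixture with*
$$\sup_v\sum_i\lambda_i\mathbb E_{P_i}[J(v,\gamma_i)]\le V_0(x_0)+\varepsilon.$$

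To obtain a strategy for Player 1, we regularize $V$. Let $\eta\in(0,1]$, and let $\varphi$ be a smooth even probability density supported in the unit ball. Define
$$\begin{aligned}
\Upsilon_t(z)&:=\max_y\Big\{V_t(y)-z\cdot y-\tfrac\eta2|y|^2\Big\},\qquad \Upsilon^\eta_t(z):=\int\Upsilon_t(z+\eta e)\varphi(e)\,de,\\
\Psi_t(x)&:=\min_z\Big\{\Upsilon^\eta_t(z)+z\cdot x+\tfrac\eta2|z|^2\Big\}.
\end{aligned}$$

**Proposition 3.3.**

1. *$\Psi_t$ is concave and smooth, with $|\nabla\Psi_t(x)|\le\kappa_1+\eta|x|$. Its second and third derivatives are bounded by $C_\eta$.*
2. *$V_t(x)-\frac\eta2|x|^2\le\Psi_t(x)\le V_t(x)+C\eta$.*
3. *For $t<s$ in $\mathbb D$ and $P\in\mathcal P(t,\omega)$,*
$$\Psi_t(\omega,x)\le\mathbf T^P_{t,s}\Psi_s(x)+C\eta(1+|x|)(s-t).$$
4. *The processes $\{\Upsilon_t(z)+C_\eta t\}_{t\in\mathbb D}$, for $|z|\le\kappa_1+2$, are uniformly bounded submartingales under every $P\in\mathcal P$.*

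A *state feedback* is a feedback strategy that does not use $\vartheta$ and whose memory is $X$ itself.

**Proposition 3.4.** *For every $\varepsilon>0$, some state feedback $v^*$ satisfies $\mathbb E_P[J(v^*,\gamma)]\ge V_0(x_0)-\varepsilon$ for all $P\in\mathcal P$ and all $S$-valued $\gamma\in\mathcal T$.*

Propositions 3.2 and 3.4, with the argument for (2.1), give the following.

**Theorem 3.1.** *Under (P1)–(P4), the concave game satisfies*
$$\sup_{v\ \mathrm{state\ feedback}}\ \inf_{P,\gamma}\mathbb E_P[J(v,\gamma)]=V_0(x_0)=\inf_{(\lambda_i,P_i,\gamma_i)}\ \sup_v\sum_i\lambda_i\mathbb E_{P_i}[J(v,\gamma_i)].$$

## 4 Main Result

We first remove concavity in a *periodic game*. Here $u$ takes values in a finite set $\mathbb J$, and the state $Y\in\mathbb R^m$ follows
$$dY_t=b^{u_t}_t\,dt+\sigma^{u_t}_t\,dB_t+\varrho^{u_t}_t\,dW_t,\qquad Y_0=0, \tag{4.1}$$
with bounded Borel nonanticipative coefficients that do not depend on $Y$.

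Only Player 2 stops, in a set $S$ as above, and the payoff is $g_\gamma(Y_\gamma)$. The function $g_s(\omega,y)$ is Borel, nonanticipative and $2\pi$-periodic in each coordinate of $y$. It is bounded, as is each of its $y$-derivatives, uniformly in $\omega$.

**Proposition 4.1.** *The lower and upper values of the periodic game, defined as in (1.3), coincide.*

The original game can be approximated by periodic ones, uniformly over models and strategies. This yields our main result.

**Theorem 4.1.** *Under (P1)–(P4), (A1) and (A2), we have $\underline{\mathcal V}=\overline{\mathcal V}$.*

**Corollary 4.1.** *If in addition $\mathcal P$ is convex, then every bounded Borel $G$ that is uniformly continuous in $x$, uniformly in $\omega$, satisfies*
$$\sup_{u\ \mathrm{feedback}}\ \inf_{P\in\mathcal P}\mathbb E_P[G(\omega,X_T)]=\inf_{P\in\mathcal P}\ \sup_u\ \mathbb E_P[G(\omega,X_T)].$$

Indeed, take $U\equiv-L\equiv\sup|G|$. Then neither player gains by stopping before $T$, and convexity keeps finite mixtures inside $\mathcal P$.

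## 5 Examples

**Example 5.1 (probability classes).** Let $\mathbf D$ be a nonempty compact set of positive semidefinite matrices. Let $\alpha^0:\mathbf D\to\mathbb R^d$ be continuous, and let $\Theta$ be nonempty, compact and convex. Take all continuous semimartingale laws whose differential characteristics lie in
$$\{(\alpha^0(a)+a\theta,\ a):a\in\mathbf D,\ \theta\in\Theta\}.$$
Conditions (P1)–(P3) hold by [16], and (P4) holds by Girsanov's theorem. This includes $G$-expectation, with or without drift ambiguity.

Path-dependent volatility constraints [18] and their strong formulation [15] also qualify when they are bounded and give nonempty classes. The strong formulation is in general neither convex nor closed. If $d=0$, every family satisfying the measurability, conditioning and pasting conditions qualifies.

**Example 5.2 (hedging a game option).** Let $dX=u\cdot dB$ be the wealth of a trader whose positions lie in a compact set, which need not be convex. Let $\mathsf u$ be a bounded continuous nondecreasing utility, for instance an S-shaped one. Put
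$$L_t=\mathsf u(x+\ell_t),\qquad U_t=\mathsf u(x+\bar\ell_t),\qquad G=\mathsf u(x+\xi).$$
Here $\ell\le\bar\ell$ are uniformly continuous functionals of $(t,B_{\cdot\wedge t})$, and $\xi\in[\ell_T,\bar\ell_T]$ is any Borel claim. Theorem 4.1 applies to this joint hedging and exercise problem. Adding coordinates driven by $W$ gives the trader a private signal.

**Example 5.3 (randomization and mixtures are needed).** Let $d=0$, $d'=1$ and $T=1$. Let $\mathcal P(t,\omega)$ consist of all Dirac masses at continuations of $\omega_{\cdot\wedge t}$. Take $dX=u\,dt$ with $|u|\le1$ and $X_0=0$, and no early stopping. Let $G=(e(\omega)x)^+\wedge1$, where $e=1$ if $\omega_1\ge0$ and $e=-1$ otherwise.

Against any single known model, Player 1 obtains $1$. Without randomization she can guarantee only $0$, since Nature can wait until time $1-\delta$ and then choose the unfavorable sign. A fair coin between $u\equiv1$ and $u\equiv-1$ guarantees $1/2$. An equal mixture of two paths that separate near time $1$ and end with opposite signs holds her to $1/2$.

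## 6 Proofs

### 6.1 Proofs of Propositions 3.1 and 3.2

Fix a countable family $\{v^l\}$ of simple predictable controls that is dense in $L^2(dt\otimes P)$ for every $P$. The supremum in $\mathbf T^P_{t,s}$ can be restricted to this family.

Let $P\in\mathcal P(t,\omega)$ and $t\le r<s$, and let $\xi$ be $\mathcal F_r$-measurable and square integrable. Stochastic integrals over $[r,s]$ under $P$ are also valid under almost every $P_{r,\omega'}$. For the functions $\phi=V^k_s,V_s,\Psi_s$ used below, it follows that
$$\mathbb E_P\Big[\int_r^sf_q(X^{r,\xi,v}_q,v_q)\,dq+\phi(X^{r,\xi,v}_s)\,\Big|\,\mathcal F_r\Big](\omega')\le\mathbf T^{P_{r,\omega'}}_{r,s}\phi(\xi(\omega'))\quad\text{a.s.} \tag{6.1}$$
For any $\delta>0$, one control achieves equality up to $\delta$: at time $r$, choose the first $v^l$ that is $\delta$-optimal.

**Proof of Proposition 3.1.**

**1)** *We verify the stated properties by backward induction.* The expectation defining $\mathbf T^P_{t,s}$ is jointly concave in $(x,v)$. Concavity in $x$ therefore survives the supremum over $v$, the infimum over $P$ and the minimum with $g_t$. The Lipschitz constant at time $t$ is at most $\kappa(1+T-t)$. For large $K$, Itô's formula shows that the bound
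$$|V^k_t(x)|\le Ke^{K(T-t)}\sqrt{1+|x|^2}$$
is preserved.

For measurability, fix $x$ and $v^l$. Replace the integrand $\varsigma[v^l]$ by its average over the preceding time interval of length $1/j$. The resulting integral is a Borel function of the path, by integration by parts. As $j\to\infty$, it converges uniformly in probability under each $P$.

Thus the law of $(\omega',X_s,\int_t^sf)$ is a pointwise weak limit of Borel functions of $P$, and is Borel in $P$. The facts in Section 1.1 show that $V^k_t(\cdot,x)$ is lower semianalytic. Joint lower semianalyticity follows from
$$V^k_t(x)=\inf_{y\text{ rational}}\{V^k_t(y)+\kappa_1|x-y|\}.$$

**2)** *We pass to the limit.* By (P2) and the near equality in (6.1), controls on successive intervals can be concatenated. This gives
$$\widehat V^k_t(\omega,\cdot)\le\mathbf T^P_{t,s}V^k_s\qquad\text{for all }t<s\text{ in }\mathbb D_k,\ P\in\mathcal P(t,\omega).$$
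Backward induction then yields $V^{k+1}\le V^k$ on $\mathbb D_k$. By the Lipschitz bound, $V^k_s\to V_s$ locally uniformly in $x$ for each path. Moreover, for every $K\ge1$,
$$\sup_v\mathbb E_P\big[(V^k_s-V_s)(X_s^{t,x,v})\big]\le\mathbb E_P\Big[\sup_{|y|\le K}(V^k_s-V_s)(y)\Big]+C_x/K.$$
Letting $k\to\infty$ and then $K\to\infty$ proves (3.1). ∎

**Proof of Proposition 3.2.** Fix $k$ and write $\mathbb D_k=\{t_i\}$. Fix $c>V^k_0(x_0)$ and a small $\delta>0$.

**1)** *We construct a dominated subfamily.* Choose a finite set $\mathcal X$ such that $\mathbb E_P[\operatorname{dist}(X_t,\mathcal X)]\le\delta$ for all $P$, $v$ and $t$. For $x\in\mathcal X$, let $\nu_{i,x}(\omega)\in\mathcal P(t_i,\omega)$ be a universally measurable, nonanticipative $\delta$-minimizer for $\widehat V^k_{t_i}(\omega,x)$.

Start from the Dirac mass $\bar P_0$ at the zero path. Recursively, replace $\nu_{i,x}$ by an $\mathcal F_{t_i}$-measurable $\bar P_i$-version and set
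$$\bar P_{i+1}:=\frac1{|\mathcal X|}\sum_{x\in\mathcal X}\int\nu_{i,x}\,d\bar P_i.$$
Call the last measure $\bar P$. Now paste successively kernels $\nu_{i,\xi_i}$, where each $\xi_i$ is $\mathcal F_{t_i}$-measurable and $\mathcal X$-valued. After $i$ steps the resulting law is at most $|\mathcal X|^i\bar P_i$. By (P3), the final law $P'$ belongs to $\mathcal P$.

Given $v$, choose $\xi_i$ recursively as a point of $\mathcal X$ nearest to $X_{t_i}$. Let $\gamma$ be a Borel version of the first grid time at which $V^k_t(X_t)=g_t(X_t)$. By (6.1), on $\{\gamma>t_i\}$,
$$\mathbb E_{P'}\Big[\int_{t_i}^{t_{i+1}}f\,dr+V^k_{t_{i+1}}(X_{t_{i+1}})\,\Big|\,\mathcal F_{t_i}\Big]\le V^k_{t_i}(X_{t_i})+\delta+2\kappa_1|X_{t_i}-\xi_i|.$$
Summing gives $\mathbb E_{P'}[J(v,\gamma)]<c$, provided $\delta$ is small enough. This choice of $\delta$ does not depend on $v$.

**2)** *We use compactness under $\bar P$.* The controls form a convex, weakly compact subset of $L^2(dt\otimes\bar P)$. Each map $v\mapsto\mathbb E_{P'}[J(v,\gamma)]$ is concave and norm continuous, hence weakly upper semicontinuous.

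Therefore finitely many such maps $F_1,\dots,F_l$ satisfy $\min_iF_i<c$ everywhere. The convex set
$$\{y\in\mathbb R^l:\text{for some }v,\ y_i\le F_i(v)\text{ for all }i\}$$
is disjoint from $[c,\infty)^l$. Separation gives weights with $\sum_i\lambda_iF_i\le c$. Since $c$ can be arbitrarily close to $V_0(x_0)$, the proof is complete. ∎

### 6.2 Proofs of Propositions 3.3 and 3.4

**Proof of Proposition 3.3.**

**1)** The maximizer $y(z)=-\nabla\Upsilon_t(z)$ is $\eta^{-1}$-Lipschitz and satisfies $|z+\eta y(z)|\le\kappa_1$. Hence
$$F_t:=\Upsilon^\eta_t+\tfrac\eta2|\cdot|^2$$
is smooth, with $D^2F_t\ge\eta I$ and with second and third derivatives bounded by $C_\eta$. The minimizer $p$ in the definition of $\Psi_t(x)$ satisfies
$$\nabla F_t(p)=-x,\qquad\nabla\Psi_t(x)=p,\qquad D^2\Psi_t(x)=-\big(D^2F_t(p)\big)^{-1}. \tag{6.2}$$

Put $y_e:=y(p+\eta e)$, and let a bar denote the average against $\varphi(e)\,de$. Then
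$$\bar y=x+\eta p,\qquad|y_e-\bar y|\le2,\qquad|p+\eta\bar y|\le\kappa_1. \tag{6.3}$$
These relations prove (1).

**2)** For any bounded measurable family $(y_e)$, set
$$\Pi_t(x;y):=\int\Big[V_t(y_e)-\eta\,e\cdot y_e-\tfrac\eta2|y_e|^2\Big]\varphi(e)\,de-\frac{|\bar y-x|^2}{2\eta}.$$
Testing the maximum in $\Upsilon_t(z+\eta e)$ with $y_e$ and minimizing over $z$ gives $\Pi_t(x;y)\le\Psi_t(x)$. Equality holds for the family in (6.3).

The constant family $y_e=x$ gives the lower bound in (2). For the upper bound, concavity and (6.3) give
$$\Psi_t(x)\le V_t(\bar y)+2\eta-\frac{|\bar y-x|^2}{2\eta}\le V_t(x)+(2+\kappa_1^2/2)\eta.$$

**3)** Take the family in (6.3). For each $e$, choose a control $v^e$ that is $\delta$-optimal for $\mathbf T^P_{t,s}V_s(y_e)$. By the Lipschitz bounds, we may take $e\mapsto v^e$ measurable with finitely many values. Let $\Delta^e$ be the corresponding increment of the state. The averaged control $\bar v$ has increment $\bar\Delta$.

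Use the family $y_e+\Delta^e_s$ in $\Pi_s(x+\bar\Delta_s;\cdot)$. The last term of $\Pi$ is unchanged. Since
$$|\mathbb E_P\Delta^e_s|+\mathbb E_P|\Delta^e_s|^2\le C(s-t),\qquad|y_e|\le C(1+|x|),$$
the two terms with factor $\eta$ change in expectation by at most $C\eta(1+|x|)(s-t)$. Finally, concavity of $f$ gives
$$\int f_r(y_e+\Delta^e_r,v^e_r)\varphi(e)\,de\le f_r(x+\bar\Delta_r,\bar v_r)+\kappa\eta|p|.$$
Average (3.1) at the points $y_e$ and let $\delta\to0$. This proves (3).

**4)** For $|z|\le\kappa_1+2$, both $\Upsilon_t(z)$ and $y=y(z)$ are bounded by $C_\eta$. Apply (3.1) at $y$, together with
$$V_s(y+\Delta)\le\Upsilon_s(z)+z\cdot(y+\Delta)+\tfrac\eta2|y+\Delta|^2.$$
This gives $\Upsilon_t(\omega,z)\le\mathbb E_P[\Upsilon_s(z)]+C_\eta(s-t)$ for every $P\in\mathcal P(t,\omega)$. Now use (P2). ∎

**Proof of Proposition 3.4.** In this proof, the constants in $O(\cdot)$ may depend on $\eta$.

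**1)** *We express the increments of $\Psi$ through those of $\Upsilon^\eta$.* For $t<s$ in $\mathbb D$, let
$$w:=\|\Upsilon_s-\Upsilon_t\|_{L^2(\{|z|\le\kappa_1+2\})},\qquad\Sigma:=\Upsilon^\eta_s-\Upsilon^\eta_t.$$
On the ball $\{|z|\le\kappa_1+1\}$, the function $\Sigma$ and its first two derivatives are $O(w)$.

Let $|x|\le1/\eta$. Put $p=\nabla\Psi_t(x)$, $p'=\nabla\Psi_s(x)$ and $\Gamma=D^2\Psi_t(x)$. Both $p$ and $p'$ lie in that ball. By (6.2) and the definition of $\Psi$,
$$\nabla F_t(p')-\nabla F_t(p)=-\nabla\Sigma(p'),\qquad\Sigma(p')\le\Psi_s(x)-\Psi_t(x)\le\Sigma(p).$$
Strong convexity gives $p'-p=O(w)$. Hence, for any $z$ in the ball with $|z-p|\le\delta$,
$$\begin{aligned}
\Psi_s(x)-\Psi_t(x)&=\Sigma(z)+O(\delta w+w^2),\\
\nabla\Psi_s(x)&=p+\Gamma\nabla\Sigma(z)+O(\delta w+w^2),\\
D^2\Psi_s(x)&=\Gamma+O(w).
\end{aligned}\tag{6.4}$$

The expected sum of squared increments of a bounded submartingale is bounded uniformly over partitions. By Proposition 3.3(4) and Fubini's theorem, the quantities $w_i$ associated with any dyadic grid satisfy
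$$w_i\le C_\eta,\qquad\sum_i\mathbb E_P[w_i^2]\le C_\eta. \tag{6.5}$$

**2)** *We define the feedback.* Fix a finite $\delta$-net of the ball $\{|z|\le\kappa_1+1\}$. For $z$ in the net, $\Upsilon^\eta_\cdot(z)$ and the components of $\nabla\Upsilon^\eta_\cdot(z)$ are differences of bounded processes that are submartingales under every $P\in\mathcal P$. To see this, split the convolution kernels into their positive and negative parts. Lemma A.1 supplies covariation densities $\zeta^{0,z}\in\mathbb R^d$ and $\zeta^{1,z}\in\mathbb R^{n\times d}$.

Take a dyadic grid $\{t_i\}\supset S$ of mesh $h\le1$. On $(t_i,t_{i+1}]$, put $x=X_{t_i}$. If $|x|>1/\eta$, use a fixed control. Otherwise let $p=\nabla\Psi_{t_i}(x)$ and $\Gamma=D^2\Psi_{t_i}(x)$, and let $z$ be a net point nearest to $p$. Set
$$\begin{aligned}
H_r(v,\theta):={}&f_r(x,v)+p\cdot\big(\beta_r[v]+\varsigma_r[v](\alpha_r+a_r\theta)\big)+\tfrac12\operatorname{tr}\big(\Gamma\varsigma_r[v]a_r\varsigma_r[v]^\top\big)\\
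&+\operatorname{tr}\big(\Gamma\zeta^{1,z}_r\varsigma_r[v]^\top\big)+\zeta^{0,z}_r\cdot\theta.
\end{aligned}$$

Since $\Gamma\le0$, this function is concave in $v$ and affine in $\theta$. It therefore has a saddle point on $A\times\Theta_r$:
$$H_r(v,\theta^*_r)\le H_r(v^*_r,\theta^*_r)\le H_r(v^*_r,\theta)\qquad\text{for all }v\in A,\ \theta\in\Theta_r. \tag{6.6}$$
Choose it as a universally measurable function of $(r,\omega_{\cdot\wedge r},x)$. This defines a state feedback $v^*$ without reference to any model.

**3)** *We expand the one-step gains.* Fix $P$ and $\gamma$, and let $X$ be the state under $v^*$. Set
$$\bar\gamma:=\gamma\wedge\inf\{t_i:|X_{t_i}|>1/\eta\},\qquad\chi_i:=\mathbf 1_{\{t_i<\bar\gamma\}}.$$
For any control $v$ and any predictable selection $\theta$ of $\Theta$, define
$$\Delta_i(r):=\int_{t_i}^r\beta[v]\,dq+\int_{t_i}^r\varsigma[v]\,dB,\qquad\Delta_i:=\Delta_i(t_{i+1}),\qquad I_i:=\int_{t_i}^{t_{i+1}}(\theta-\theta^P)\cdot dM.$$
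Let $\Lambda_i$ be the stochastic exponential corresponding to $I_i$. With $x=X_{t_i}$, put
$$D_i:=\int_{t_i}^{t_{i+1}}f_r(x+\Delta_i(r),v_r)\,dr+\Psi_{t_{i+1}}(x+\Delta_i)-\Psi_{t_i}(x),$$
$$\mathcal G(v,\theta):=\sum_i\mathbb E_P[\chi_i\Lambda_iD_i].$$
Each step thus restarts from the actual state $X_{t_i}$, whatever $v$ is.

We claim that, for a number $c$ independent of $(v,\theta)$,
$$\Big|\mathcal G(v,\theta)-c-\mathbb E_P\int_0^{\bar\gamma}H_r(v_r,\theta_r)\,dr\Big|\le C_\eta\delta+C_{\eta,\delta}h^{1/4}. \tag{6.7}$$

To prove this, let
$$\epsilon_i:=\sqrt h+\sup_r|\Delta_i(r)|+|I_i|+|\Lambda_i-1-I_i|^{1/2}.$$
Then $\mathbb E_P[\epsilon_i^q]\le C_qh^{q/2}$ for all $q\ge1$. On $\{\chi_i=1\}$, Taylor's formula and (6.4) give
$$\begin{aligned}
\Lambda_iD_i={}&\Psi_{t_{i+1}}(x)-\Psi_{t_i}(x)+\int_{t_i}^{t_{i+1}}f_r(x,v_r)\,dr+p\cdot\Delta_i+\tfrac12\Delta_i\cdot\Gamma\Delta_i\\
&+I_i\,p\cdot\Delta_i+\Delta_i\cdot\Gamma\nabla\Sigma_i(z)+I_i\Sigma_i(z)\\
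&+O\big((\delta w_i+w_i^2)\epsilon_i+w_i\epsilon_i^2+\epsilon_i^3+\epsilon_i^5\big).
\end{aligned}$$
By (6.5) and Cauchy–Schwarz, the remainders have total expectation $O(\delta+h^{1/4})$. For the term $w_i^2\epsilon_i$, we use $\epsilon_i\le h^{1/4}+\epsilon_i^5/h$.

The terms $p\cdot\Delta_i$, $\frac12\Delta_i\cdot\Gamma\Delta_i$ and $I_i\,p\cdot\Delta_i$ give, in expectation, the second and third terms of $H$. By the Itô isometry, the total error is $O(\sqrt h)$.

In $\Delta_i\cdot\Gamma\nabla\Sigma_i(z)$, the drift of $\Delta_i$ contributes $O(h\sum_i\mathbb E_Pw_i)=O(\sqrt h)$. For its martingale part, and for $I_i\Sigma_i(z)$, apply Lemma A.1 at each net point. Include in the integrand the factor $\chi_i$ and the indicator that this point is selected. This gives the last two terms of $H$ and the additional term $-\zeta^{0,z}\cdot\theta^P$, with error $C_{\eta,\delta}h^{1/4}$.

That additional term and the increments $\Psi_{t_{i+1}}(x)-\Psi_{t_i}(x)$ do not depend on $(v,\theta)$. They make up $c$, and (6.7) follows.

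**4)** *We compare the actual model with $P^{\theta^*}$.* This measure belongs to $\mathcal P$ by (P4). Apply (P2), Proposition 3.3(3) and the near equality in (6.1) under $P^{\theta^*}$. By Bayes' formula, we obtain a control $v$ such that, with $\theta=\theta^*$,
$$\mathbb E_P[\Lambda_iD_i\mid\mathcal F_{t_i}]\ge-C\eta(1+|X_{t_i}|)h\qquad\text{on }\{\chi_i=1\}.$$
Thus $\mathcal G(v,\theta^*)\ge-C\eta$. By (6.6) and (6.7),
$$\mathcal G(v^*,\theta^P)\ge-C\eta-C_\eta\delta-C_{\eta,\delta}h^{1/4}.$$
The left side telescopes to
$$\mathbb E_P\Big[\int_0^{\bar\gamma}f_r(X_r,v^*_r)\,dr+\Psi_{\bar\gamma}(X_{\bar\gamma})\Big]-\Psi_0(x_0).$$

Use Proposition 3.3(2) to pass from $\Psi$ to $V$. Replacing $\bar\gamma$ by $\gamma$ then costs at most
$$C\,\mathbb E_P\big[(1+\sup|X|)\mathbf 1_{\{\sup|X|>1/\eta\}}\big]\le C\eta.$$
Since $V_\gamma\le g_\gamma$, we conclude that
$$\mathbb E_P[J(v^*,\gamma)]\ge V_0(x_0)-C\eta-C_\eta\delta-C_{\eta,\delta}h^{1/4}.$$
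No constant depends on $P$ or $\gamma$. Choose $\eta$, then $\delta$, then $h$. ∎

### 6.3 Proof of Proposition 4.1

Let $\bar c$ be the upper value of the periodic game, and fix $\varepsilon>0$. On the torus $\mathbb T^m$, choose an even, strictly positive trigonometric polynomial $\Phi$ of integral one such that
$$\sup|\nabla g|\int\operatorname{dist}(y,0)\Phi(y)\,dy\le\varepsilon.$$
A Fejér kernel mixed with a little of the uniform density will do. Constants below may depend on $\Phi$.

**1)** *We relax the game to a concave one.* Let $\mathcal H$ be the finite-dimensional space of real trigonometric polynomials of degree at most that of $\Phi$. Give it the $L^2$ norm $|\cdot|$. Put
$$\mathcal L^j:=b^j\cdot\nabla+\tfrac12\big(\sigma^ja\sigma^{j\top}+\varrho^j\varrho^{j\top}\big):D^2,\qquad\mathcal M^j:=\sigma^{j\top}\nabla.$$
Their formal adjoints preserve $\mathcal H$, because the coefficients do not depend on $y$. The set
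$$A:=\Big\{(\Phi*\mu^j)_{j\in\mathbb J}:\ \mu^j\ge0,\ \sum_j\mu^j(\mathbb T^m)=1\Big\}\subset\mathcal H^{\mathbb J}$$
is compact and convex.

For $K>0$, consider the concave game with state
$$d\rho=\sum_j\big(\mathcal L^{j*}v^j\,dt+\mathcal M^{j*}v^j\cdot dB\big),\qquad\rho_0=\Phi,$$
and payoff
$$\int_{\mathbb T^m} g_\gamma\rho_\gamma\,dy-K\int_0^\gamma|\rho_t-\hat\rho_t|\,dt,\qquad\text{where }\hat\rho:=\sum_jv^j.$$

Given a finite mixture and a control $u$ of the periodic game, take a version of $Y$ valid under all models in the mixture. Set
$$v^j_t:=\mathbb E_{\mathbb Q}\big[\mathbf 1_{\{u_t=j\}}\Phi(\cdot-Y_t)\big].$$
Integration over $\mathbb Q$ annihilates integrals against $dW$ and commutes with integrals against $dB$. This is immediate for simple integrands and extends by an $L^2$ limit. Itô's formula therefore gives
$$\rho_t=\hat\rho_t=\mathbb E_{\mathbb Q}[\Phi(\cdot-Y_t)].$$
The penalty vanishes, so the concave game has upper value at least $\bar c-\varepsilon$ for every $K$.

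Theorem 3.1 now provides a state feedback $v$ that guarantees $\bar c-2\varepsilon$. Dropping the penalty gives the first inequality below, and taking $\gamma=T$ gives the second:
$$\mathbb E_P\int_{\mathbb T^m} g_\gamma\rho_\gamma\,dy\ge\bar c-2\varepsilon,\qquad\mathbb E_P\int_0^T|\rho-\hat\rho|\,dt\le C/K. \tag{6.8}$$
They hold for all $P$ and $\gamma$. The fourth moments of $\rho-\hat\rho$ are bounded independently of $K$. Hölder's inequality thus yields
$$\mathbb E_P\int_0^T|\rho-\hat\rho|^2\,dt\le CK^{-2/3}. \tag{6.9}$$

**2)** *We turn $v$ into a randomized strategy.* Let $q^j_t:=v^j_t/\hat\rho_t$. Every derivative of $\Phi$ is bounded by a multiple of $\Phi$, so every derivative of $v^j_t$ is bounded by the same multiple of $v^j_t$. Each $v^j_t$ is either zero or strictly positive, and $\hat\rho_t\ge\min\Phi$. Hence each spatial derivative of $\sqrt{q^j_t}$ is bounded by a constant depending only on $\Phi$.

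From $\vartheta$, extract a variable $\xi$ with density $\Phi$ and uniform variables $\vartheta_0,\vartheta_1,\dots$, all independent. Put $Z:=\xi+Y$. Take a grid $\{t_i\}$ of mesh $h$ that refines the grid of $v$. Order $\mathbb J$, and for $t\in(t_i,t_{i+1}]$ set
$$u_t=j\quad\Longleftrightarrow\quad\sum_{j'<j}q^{j'}_t(Z_{t_i})\le\vartheta_i<\sum_{j'\le j}q^{j'}_t(Z_{t_i}).$$
This is a feedback strategy with memory $(\rho,Y)$.

Fix $P$, and let $\nu_t$ be the law of $Z_t$ on $\mathbb T^m$ given $\omega$. Given $\omega$, the variables $\vartheta_i$ and $Z_{t_i}$ are independent. For smooth $\psi$, it follows that
$$\Big|\mathbb E_{\mathbb Q}[\mathbf 1_{\{u_t=j\}}\psi(Z_t)]-\int q^j_t\psi\,d\nu_t\Big|\le C\|\psi\|_{C^1}\,\mathbb E_{\mathbb Q}|Y_t-Y_{t_i}|. \tag{6.10}$$

Fix $k>m/2+4$. Put $\mathcal L:=\sum_jq^j\mathcal L^j$ and $\mathcal M:=\sum_jq^j\mathcal M^j$. By Itô's formula, $D:=\nu-\rho$ satisfies
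$$dD=(\mathcal L^*D+E^0)\,dt+(\mathcal M^*D+E^1)\cdot dB,\qquad D_0=0.$$
By (6.9), (6.10) and the embedding $H^{k-1}\subset C^3$, the errors obey
$$\mathbb E_P\int_0^T\big(\|E^0\|^2_{H^{1-k}}+\|E^1\|^2_{H^{1-k}}\big)\,dt\le C(h+K^{-2/3}). \tag{6.11}$$

**3)** *We show that $D$ stays small.* Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $H^{-k}(\mathbb T^m)$.

Let $Q$ be a first-order differential operator with smooth real coefficients, and let $Q^\dagger$ be its adjoint in this space. Their principal symbols cancel, so $O:=Q+Q^\dagger$ is a pseudodifferential operator of order zero. The commutator $[O,Q]$ also has order zero. Therefore
$$\begin{aligned}
|\langle QD,D\rangle|&=\tfrac12|\langle OD,D\rangle|\le C\|D\|^2,\\
\langle Q^2D,D\rangle+\|QD\|^2&=\tfrac12\big\langle([O,Q]+O^2)D,D\big\rangle\le C\|D\|^2.
\end{aligned}\tag{6.12}$$
The constant depends on finitely many derivatives of the coefficients.

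With $\bar\sigma:=\sum_jq^j\sigma^j$, the diffusion matrix of $\mathcal L$ equals
$$\bar\sigma a\bar\sigma^\top+\sum_jq^j(\sigma^j-\bar\sigma)a(\sigma^j-\bar\sigma)^\top+\sum_jq^j\varrho^j\varrho^{j\top}.$$
Since the $\sqrt{q^j}$ are smooth, we can write
$$2\mathcal L^*=\sum_{l=1}^dQ_l^2+\sum_{l'}\widetilde Q_{l'}^2+Q_0,\qquad Q_l:=(a^{1/2}\mathcal M^*)_l.$$
All these operators have order one, with coefficient bounds independent of $K$, $h$ and $P$.

The process $D$ is square integrable in $H^{2-k}$, so Itô's formula applies to $\|D\|^2$. Its quadratic variation term is
$$\sum_l\big\|Q_lD+(a^{1/2}E^1)_l\big\|^2.$$
The second line of (6.12) controls each $\|Q_lD\|^2$ together with the corresponding drift term. It also bounds $\langle\widetilde Q_{l'}^2D,D\rangle$ from above. The first line controls $Q_0$ and the contribution of the bounded drift of $B$. The cross terms are at most $C\|D\|\,\|E^1\|_{H^{1-k}}$.

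Thus the drift of $\|D\|^2$ is at most
$$C\big(\|D\|^2+\|E^0\|^2_{H^{1-k}}+\|E^1\|^2_{H^{1-k}}\big).$$
Gronwall's inequality and (6.11) give
$$\sup_t\mathbb E_P\|D_t\|^2\le C(h+K^{-2/3}).$$

The functions $g_s$ are bounded in $H^k$, the set $S$ is finite, and $\gamma$ depends only on $\omega$. By (6.8) and the choice of $\Phi$,
$$\mathbb E_P[g_\gamma(Y_\gamma)]\ge\mathbb E_P\int g_\gamma\,d\nu_\gamma-\varepsilon\ge\bar c-3\varepsilon-C(h+K^{-2/3})^{1/2}.$$
This bound is uniform in $P$ and $\gamma$. Take $K$ large and then $h$ small. The reverse inequality between the values follows as in (2.1). ∎

### 6.4 Proof of Theorem 4.1

Given $\varepsilon>0$, we construct a periodic game whose lower value is at most $\underline{\mathcal V}+\varepsilon$ and whose upper value is at least $\overline{\mathcal V}-\varepsilon$. Proposition 4.1 and (2.1) then finish the proof.

**1)** *We make the control set finite.* Replace $u$ by a nearest point of a fine finite net $\mathbb U_0\subset\mathbb U$. By (A1) and Gronwall's inequality, the change in $X$ is small in mean-square supremum norm, uniformly in $P$ and $u$. By (A2), restricting controls to $\mathbb U_0$ lowers the upper value by an arbitrarily small amount. It cannot raise the lower value.

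**2)** *We turn Player 1's stopping decision into a control.* Take a dyadic grid $s_k=kh$, and let $S$ be the set of its positive points. By (A2),
$$\varepsilon_h:=\sup_{P,u}\mathbb E_P\Big[\sup_{|t-s|\le2h}\big(|L_t(X_t)-L_s(X_s)|+|U_t(X_t)-U_s(X_s)|\big)\Big]\longrightarrow0\quad\text{as }h\to0.$$

Add a control $c_t\in\{0,1\}$, and set $\pi_k:=h^{-1}\int_{s_{k-1}}^{s_k}c_t\,dt$. Put $\widehat U_t:=U_t$ for $t<T$ and $\widehat U_T:=G$. If Player 2 stops at $s_l\in S$, define the payoff
$$\widehat R(u,c,s_l):=\sum_{1\le k<l}\pi_k\prod_{1\le i<k}(1-\pi_i)\,L_{s_k}(X_{s_k})+\prod_{1\le i<l}(1-\pi_i)\,\widehat U_{s_l}(X_{s_l}).$$

Given a feedback strategy $(u,c)$, let Player 1 stop at $s_k<T$ with conditional probability $\pi_k$, using fresh uniform variables. Adding the $\pi_k$ to the memory makes this an element of $\mathcal S$. For $\gamma\in\mathcal T$, let $\gamma'$ be the first grid point strictly after $\gamma$, with $\gamma'=T$ if $\gamma=T$. There are three cases:

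* If $\tau<\gamma'$, then $\tau\le\gamma$, and both games pay $L_\tau$.
* If $\tau\ge\gamma'$ and $\gamma<T$, the original game pays $U_\gamma$, while the new game pays at most $U_{\gamma'}$.
* If $\tau=\gamma=T$, both games pay $G$.

Hence
$$\mathbb E_P[R(u,\tau,\gamma)]\ge\mathbb E_P[\widehat R(u,c,\gamma')]-\varepsilon_h.$$

Conversely, given $(u,\tau)\in\mathcal A$, let $c=\mathbf 1_{\{\tau\le s_k\}}$ on $(s_k,s_{k+1}]$. This delays the stopping by at most $2h$. Let $\gamma$ be $S$-valued. If $\gamma<\tau$ or $\tau=\gamma=T$, the payoffs agree. Otherwise, since $\widehat U\ge L$, the new payoff is at least $L_t(X_t)$ for some $t\in[\tau,\tau+2h]$. Hence
$$\mathbb E_P[R(u,\tau,\gamma)]\le\mathbb E_P[\widehat R(u,c,\gamma)]+\varepsilon_h.$$
These are the required comparisons for the lower and upper values.

**3)** *We remove the state from the coefficients.* For $\delta>0$, choose a finite set $\mathcal X\subset\mathbb R^n$ and continuous functions $\chi_x\ge0$, $x\in\mathcal X$, that sum to one and satisfy
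$$\sum_x\chi_x(y)|x-y|\le\delta+2|y|\mathbf 1_{\{|y|>1/\delta\}}.$$
For example, compose a fine partition of unity on the ball of radius $1/\delta$ with the radial projection. Define
$$Y^{k,x}_t:=\int_{s_k\wedge t}^{s_{k+1}\wedge t}\big(b(r,x,u_r)\,dr+\sigma(r,x,u_r)\,dB_r+\varrho(r,x,u_r)\,dW_r\big),$$
$$\bar X_0:=x_0,\qquad\bar X_{k+1}:=\bar X_k+\sum_x\chi_x(\bar X_k)\,Y^{k,x}_{s_{k+1}}.$$
This is an Euler scheme with bounded coefficients. Its fourth moments are bounded, so (A1) and Gronwall's inequality give
$$\mathbb E_P\Big[\max_k|X_{s_k}-\bar X_k|^2\Big]\le C(h+\delta^2),$$
uniformly in $P$ and $u$.

Let $Y$ collect the processes $Y^{k,x}$ and $h^{-1}\int_{s_{k-1}\wedge t}^{s_k\wedge t}c_r\,dr$. It has the form (4.1), with $\mathbb J=\mathbb U_0\times\{0,1\}$. Replacing $X$ by $\bar X$ in $\widehat R$ causes a uniformly small error and gives a payoff $g_\gamma(Y_\gamma)$. After clipping the coordinates $\pi_k$ to $[0,1]$, the functions $g_s(\omega,\cdot)$ are uniformly bounded and equicontinuous on compact sets.

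**4)** *We make the payoff periodic.* With $h$ and $\delta$ fixed, $\sup_t|Y_t|$ is bounded in $L^2$, uniformly over models and controls. Cut $g_s$ off outside a large cube, extend it periodically, and mollify it. Each operation changes all expected payoffs by a uniformly small amount. Rescaling $Y$ makes the period $2\pi$, which produces the desired periodic game. ∎

## A Appendix: A Technical Lemma

**Lemma A.1.** *Let $N=\{N_t\}_{t\in\mathbb D}$ be the difference of two bounded, universally measurable, nonanticipative processes that are submartingales under every $P\in\mathcal P$. Then there are a universally measurable nonanticipative process $\zeta$ and a constant $C$ with the following property. For every $P\in\mathcal P$, we have $\mathbb E_P\int_0^T|\zeta|\,dt\le C$. For every grid $\mathbb D_l=\{t_i\}$ of mesh $h\le1$ and every predictable $k$ with $|k|\le1$,*
$$\Big|\mathbb E_P\Big[\sum_i(N_{t_{i+1}}-N_{t_i})\int_{t_i}^{t_{i+1}}k\cdot dM-\int_0^Tk\cdot\zeta\,dt\Big]\Big|\le Ch^{1/4}.$$

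**Proof.** We may assume that $N$ itself is a bounded submartingale. Let $N^+$ be its right limit along $\mathbb D$, with $N^+_T:=N_T$.

Under each $P$, the process $N^+$ is a bounded càdlàg submartingale in the usual augmentation. Its Doob–Meyer decomposition $N^+=\mathsf m+\mathsf A$ satisfies
$$\mathbb E_P\big[[\mathsf m]_T+\mathsf A_T^2\big]\le C.$$
By the Kunita–Watanabe inequality, $[N^+,B]=\langle\mathsf m,M\rangle$ is absolutely continuous, with expected variation at most $C$.

At each dyadic time $t$, compute this bracket by the pathwise formula of [10]. Give it the value zero if $N^+$ fails to exist and be càdlàg on $[0,t]$. Define $\zeta_r$ as the limit, as $l\to\infty$, of its difference quotient over the last interval of $\mathbb D_l$ ending strictly before $r$. Set $\zeta_r=0$ if the limit does not exist. This process is universally measurable and nonanticipative. By Lebesgue differentiation, it is a density of the bracket under every $P$.

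Put $K_i:=\int_{t_i}^{t_{i+1}}k\cdot dM$ and $e_t:=\mathbb E_P[N^+_t\mid\mathcal F_t]-N_t$. The submartingale property gives $0\le e_t\le C$ and $\sum_i\mathbb E_P[e_{t_i}]\le C$. The variable $K_i$ is centered given $\mathcal F_{t_i+}$ and is measurable for the completion of $\mathcal F_{t_{i+1}}$. Therefore
$$\mathbb E_P[(N_{t_{i+1}}-N_{t_i})K_i]=\mathbb E_P\int_{t_i}^{t_{i+1}}k\cdot\zeta\,dt+\mathbb E_P\big[(\mathsf A_{t_{i+1}}-\mathsf A_{t_i}-e_{t_{i+1}})K_i\big].$$
Using $|K_i|\le h^{1/4}+|K_i|^5/h$, the last terms have absolute sum at most
$$Ch^{1/4}+Ch^{-1}\sum_i\|K_i\|^5_{L^{10}(P)}\le Ch^{1/4}+Ch^{1/2}.\qquad∎$$

## References

1. D. Bartl, M. Kupper and A. Neufeld, *Duality theory for robust utility maximisation*, Finance Stoch. 25 (2021).
2. E. Bayraktar and S. Yao, *On the robust optimal stopping problem*, SIAM J. Control Optim. 52 (2014).
3. E. Bayraktar and S. Yao, *On the robust Dynkin game*, arXiv:1506.09184.
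4. D. P. Bertsekas and S. E. Shreve, *Stochastic Optimal Control: The Discrete Time Case*, Academic Press, 1978.
5. T. De Angelis, N. Merkulov and J. Palczewski, *On the value of non-Markovian Dynkin games with partial and asymmetric information*, arXiv:2007.10643.
6. L. Denis and M. Kervarec, *Optimal investment under model uncertainty in nondominated models*, SIAM J. Control Optim. 51 (2013).
7. W. H. Fleming and D. Vermes, *Convex duality approach to the optimal control of diffusions*, SIAM J. Control Optim. 27 (1989).
8. C. Grün, *On Dynkin games with incomplete information*, arXiv:1207.2320.
9. M. Hu, S. Ji and X. Li, *Dynamic programming principle and Hamilton–Jacobi–Bellman equation under nonlinear expectation*, arXiv:2106.02814.
10. R. L. Karandikar, *On pathwise stochastic integration*, Stochastic Process. Appl. 57 (1995).
11. N. N. Krasovskii and A. I. Subbotin, *Game-Theoretical Control Problems*, Springer, 1988.
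12. N. V. Krylov, *On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients*, Probab. Theory Related Fields 117 (2000).
13. N. V. Krylov and B. L. Rozovskii, *Characteristics of degenerating second-order parabolic Itô equations*, J. Soviet Math. 32 (1986).
14. D. Lacker, M. Shkolnikov and J. Zhang, *Superposition and mimicking theorems for conditional McKean–Vlasov equations*, arXiv:2004.00099.
15. A. Neufeld and M. Nutz, *Superreplication under volatility uncertainty for measurable claims*, Electron. J. Probab. 18 (2013).
16. A. Neufeld and M. Nutz, *Nonlinear Lévy processes and their characteristics*, Trans. Amer. Math. Soc. 369 (2017).
17. M. Nutz, *Pathwise construction of stochastic integrals*, Electron. Commun. Probab. 17 (2012).
18. M. Nutz and R. van Handel, *Constructing sublinear expectations on path space*, Stochastic Process. Appl. 123 (2013).
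19. M. Nutz and J. Zhang, *Optimal stopping under adverse nonlinear expectation and related games*, Ann. Appl. Probab. 25 (2015).
20. M. Perninge, *Non-Markovian impulse control under nonlinear expectation*, arXiv:2206.14785.
21. M. Perninge, *Feedback stopping rules in path-dependent controller–stopper games*, arXiv:2607.22882.
22. D. Possamaï, N. Touzi and J. Zhang, *Zero-sum path-dependent stochastic differential games in weak formulation*, arXiv:1808.03756.
23. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
24. M. Sîrbu, *A note on the strong formulation of stochastic control problems with model uncertainty*, arXiv:1402.4415.
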